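\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\cl}{\Lambda}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\IF}{\mathcal{I}}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\tDF}{\widetilde{\mathbf{D}}_F}
\newcommand{\DL}{\mathbf{D}_L}
\newcommand{\HF}{\mathbf{H}_F}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
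\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The structure theorem over commutative rings]{The structure theorem for formal affine Demazure algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the formal affine Demazure algebra of a Kac-Moody root datum is the full stabilizer of the formal group algebra. We give explicit conditions on the formal group law and on the lattice which are sufficient over every commutative ring. They are necessary over every noetherian ring, and also over every reduced ring if the lattice is a Demazure lattice. The same conditions govern the structure theorem for formal affine Hecke algebras.
\end{abstract}

\section{Introduction}

Kostant and Kumar \cite{KK86,KK90} described the equivariant cohomology and $K$-theory of a Kac-Moody flag variety as duals of rings generated by Demazure operators. A basic step in their work is an intrinsic description of these rings: they consist of all elements of a twisted group algebra that take regular functions to regular functions.

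For a formal group law $F$ over a commutative ring $R$ and a lattice $\cl$, the role of these rings is played by the formal affine Demazure algebra $\DF$ of \cite{HMSZ,CZZ1,Le}. It lies in a twisted group algebra $Q_W$ and acts on the formal group algebra $S=R\lbr\cl\rbr_F$. The \emph{structure theorem} is the equality
\begin{equation}\label{eq:ST}
\DF=\{z\in Q_W\mid z\cdot S\subseteq S\}.
\end{equation}
For finite root systems it was established in \cite[\S6]{CZZ1}, and for Hecke algebras in \cite{ZZ}, assuming that the torsion index is regular in $R$ and that $2$ is invertible in the presence of a component $C_n^{sc}$. For Kac-Moody root systems, after the work of Leclerc \cite{Le}, it was proved by Calm\`es, Zainoulline and Zhong \cite[Theorem~4.1]{CZZ} when $R$ is a domain of characteristic $0$ and $\cl$ is a Demazure lattice, that is, no root is divisible by $2$ in $\cl$. To our knowledge this is the most general result so far in the Kac-Moody case. It leaves out positive characteristic, rings with zero divisors, and lattices such as the standard weight lattice of affine $\mathrm{SL}_2$. Related algebras, with an abelian variety in place of the formal group, are studied in \cite{GKV,Ra}.

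In the present paper we replace these hypotheses by a criterion (Theorem~\ref{thm:main}). We assume only that the elements $x_\al\in S$ attached to roots are regular, so that \eqref{eq:ST} makes sense. Write $[m](y)$ for the $m$-series of $F$. Put $B=R$ if $\cl$ is a Demazure lattice, and $B=R\lbr x\rbr/([2](x))$ otherwise. The conditions are:
\begin{itemize}
\item[(i)] if a simple coroot is divisible by $2$, then $2$ is regular in $R$;
\item[(ii)] if the Weyl group is infinite, then $[m](y)$ is regular in $B\lbr y\rbr$ for all $m\ge1$;
\item[(iii)] if the Weyl group is finite and the root datum is exceptional, then $[2](y)$ is regular in $B\lbr y\rbr$.
\end{itemize}
Being exceptional is a property of the action of the Weyl group on $\cl/2\cl$ (Definition~\ref{def:exc}). We show that (i)--(iii) imply \eqref{eq:ST} over every commutative ring. They are equivalent to \eqref{eq:ST} if $R$ is noetherian, or if $R$ is reduced and $\cl$ is a Demazure lattice.

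Thus in the infinite case the obstruction is infinite height rather than positive characteristic, and in the finite case odd torsion primes play no role. The structure theorem holds for all root data in algebraic cobordism and in connective $K$-theory. It fails for the additive law over $\Z$ and the standard weight lattice of affine $\mathrm{SL}_2$. Over the remaining non-noetherian rings, condition (ii) is still necessary for certain affine root data (Proposition~\ref{prop:affine}), but the conditions need not be necessary for an individual datum (Remark~\ref{rem:nonnoeth}). There our exact criterion, Proposition~\ref{prop:crit}, is less explicit.

The idea of testing divisibility by $x_\al$ at points in general position comes from \cite{KK86} and \cite[\S3]{CZZ}. The argument of \cite{CZZ} uses the logarithm of $F$ and divides by $2$. We work instead at the weakly associated primes of $S/x_\al S$, where several roots may vanish, and reduce the problem to the subsystem formed by these roots (Section~\ref{sec:genpos}). This reduction is in the spirit of \cite[\S8]{Lu}, and the comparison of stabilizers with their reflection subgroups is the theme of \cite{St}. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:exc} we list the irreducible exceptional data, and in Section~\ref{sec:hecke} we treat Hecke algebras.

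\section{Preliminaries}

\subsection{Root data}
Let $(a_{ij})_{1\le i,j\le n}$, $n\ge1$, be a generalized Cartan matrix. A \emph{root datum} is a free abelian group $\cl$ of finite rank with linearly independent simple roots $\al_i\in\cl$ and simple coroots $\al_i^\vee\in\cl^\vee$ such that $\pair{\al_j,\al_i^\vee}=a_{ij}$. The coroots may be dependent. The reflections $s_i(\la)=\la-\pair{\la,\al_i^\vee}\al_i$ generate the Weyl group $W$, a Coxeter group acting faithfully on the root lattice $\cl_r$. We use the standard facts on the set $\Phi=\Phi_+\sqcup\Phi_-$ of real roots \cite{Ka,Ku}. In particular $\Phi\cap\Q\al=\{\pm\al\}$ for $\al\in\Phi$, and
\[
N(w):=\{\al\in\Phi_+\mid w^{-1}(\al)\in\Phi_-\}=\{\al\in\Phi_+\mid \ell(s_\al w)<\ell(w)\}.
\]
If $W$ is finite and $\be\ne\pm\al$, then
\begin{equation}\label{eq:cartan}
\pair{\al,\be^\vee}=\pair{\be,\al^\vee}=0\quad\text{or}\quad \pair{\al,\be^\vee}\pair{\be,\al^\vee}\in\{1,2,3\}.
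\end{equation}

Since $\pair{\al,\al^\vee}=2$, each root $\al$ equals $\om_\al$ or $2\om_\al$ for a primitive vector $\om_\al\in\cl$. Following \cite{Le}, we call $\cl$ a \emph{Demazure lattice} if $\Phi\cap2\cl=\emptyset$.

For a subgroup $L\subseteq\cl$ set
\[
\Phi_L=\Phi\cap L,\qquad W_L=\{w\in W\mid (w-1)\cl\subseteq L\},\qquad W_L^\circ=\pair{s_\be\mid\be\in\Phi_L}.
\]
Then $W_L$ is a group which preserves $L$ and contains $W_L^\circ$.

\begin{defi}\label{def:exc}
A root datum with finite Weyl group is \emph{exceptional} if $W_{2\cl}\ne W_{2\cl}^\circ$, or if $\cl$ is a Demazure lattice and $W_L\ne W_L^\circ$ for $L=2\cl+\Z\al$ with some $\al\in\Phi$.
\end{defi}

\subsection{Formal group algebras}
Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$. An element of a ring is \emph{regular} if it is not a zero divisor. The formal group algebra $S=R\lbr\cl\rbr_F$ of \cite[\S2]{CPZ} contains elements $x_\la$, $\la\in\cl$, with $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$, and $W$ acts on it by $w(x_\la)=x_{w(\la)}$. A basis $\la_1,\dots,\la_r$ of $\cl$ identifies $S$ with $R\lbr y_1,\dots,y_r\rbr$, where $y_j=x_{\la_j}$. The ideal $\IF=(y_1,\dots,y_r)$ lies in the Jacobson radical. We have
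\begin{equation}\label{eq:units}
x_\la-x_\mu\in(1+\IF)\,x_{\la-\mu},\qquad x_{m\la}=[m](x_\la)\in x_\la(m+x_\la S).
\end{equation}
For a subgroup $L\subseteq \cl$ let $J_L$ be the ideal generated by the $x_\la$, $\la\in L$. It suffices to let $\la$ run over generators of $L$. Since $u-w(u)$ lies in the ideal generated by the $y_j-w(y_j)$, we get
\begin{equation}\label{eq:JL}
u-w(u)\in J_L\qquad\text{for all }u\in S,\ w\in W_L.
\end{equation}

Put $B_\al=R$ if $\al=\om_\al$, and $B_\al=R\lbr x\rbr/([2](x))$ if $\al=2\om_\al$. Call $\mu\in\cl$ \emph{transversal} to $\al$ if $(\om_\al,\mu)$ is part of a basis of $\cl$. A basis with $\la_1=\om_\al$ gives
\begin{equation}\label{eq:quot}
S/x_\al S= B_\al\lbr y_2,\dots,y_r\rbr .
\end{equation}
Hence for transversal $\mu$ the element $x_\mu$ is regular modulo $x_\al$. So is $x_{m\mu}$, provided that $[m](y)$ is regular in $B_\al\lbr y\rbr$. The ring $B$ of the introduction equals $B_\al$ for some root $\al$, and contains $B_\al$ for every $\al$.

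\emph{Throughout the paper all $x_\al$, $\al\in\Phi$, are assumed to be regular in $S$.} This is automatic for a Demazure lattice. Otherwise it means that $[2](x)$ is regular in $R\lbr x\rbr$.

The Demazure operator $\Delta_\al(u)=(u-s_\al(u))/x_\al$ preserves $S$ by \eqref{eq:JL}, and satisfies $\Delta_\al(uv)=\Delta_\al(u)v+s_\al(u)\Delta_\al(v)$. By \eqref{eq:units},
\begin{equation}\label{eq:Dx}
\Delta_\al(x_\la)\in(1+\IF)\big(\pair{\la,\al^\vee}+x_\al S\big).
\end{equation}
It follows that $\Delta_\al$ lowers the $\IF$-adic filtration by one. On the associated graded ring $R\otimes\mathrm{Sym}_\Z(\cl)$ it induces the classical divided difference $\partial_\al$.

\subsection{The formal affine Demazure algebra}
Let $Q=S[x_\al^{-1}\mid\al\in\Phi]$, and let $Q_W=\bigoplus_{w\in W}Q\de_w$ be the twisted group algebra, with $\de_wq=w(q)\de_w$. It acts on $Q$ by $q\de_w\cdot q'=qw(q')$. The element $X_\al=x_\al^{-1}(1-\de_{s_\al})$ acts as $\Delta_\al$, and
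\[
X_\al q=s_\al(q)X_\al+\Delta_\al(q),\quad \de_wX_\al=X_{w(\al)}\de_w,\quad X_\al^2\in SX_\al,\quad SX_{-\al}=SX_\al .
\]
Write $X_i=X_{\al_i}$, $\Delta_i=\Delta_{\al_i}$, and $X_I$, $\Delta_I$ for their products along a sequence $I$. Fix a reduced sequence $I_w$ for each $w\in W$. Expanding the product gives
\begin{equation}\label{eq:tri}
X_{I_w}\in\frac{(-1)^{\ell(w)}}{c_w}\de_w+\sum_{v<w}Q\de_v,\qquad c_w=\prod_{\al\in N(w)}x_\al
\end{equation}
(cf. \cite[Lemma~5.4]{CZZ1}). So the $X_{I_w}$ form a basis of the left $Q$-module $Q_W$.

\begin{defi}
The \emph{formal affine Demazure algebra} $\DF$ is the subring of $Q_W$ generated by $S$ and the $X_\al$, $\al\in\Phi$. We set $\tDF=\{z\in Q_W\mid z\cdot S\subseteq S\}$.
\end{defi}

Clearly $\DF\subseteq\tDF$. The relations above show that $\DF$ contains all $\de_w$ and is spanned over $S$ by the $X_I$.

For a subgroup $L\subseteq\cl$ put $S_L=S[x_\be^{-1}\mid\be\in\Phi\setminus L]$. Let $\DL$ be the subring of $Q_W$ generated by $S_L$ and the $X_\be$, $\be\in\Phi_L$.

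\begin{lem}\label{lem:loc}
The ring $\DL$ preserves $S_L$, and it is spanned as a left $S_L$-module by products of the $X_\be$, $\be\in\Phi_L$. Moreover,
\[
S_L\DF=\bigoplus_{v\in W_L^\circ\backslash W}\DL\,\de_v .
\]
\end{lem}

\begin{proof}
For $\be\in\Phi_L$ the reflection $s_\be$ preserves $L$, hence $S_L$. So does $\Delta_\be$, because $\Delta_\be(a/c)=(\Delta_\be(a)c-a\Delta_\be(c))/(c\,s_\be(c))$. This gives the first two assertions, and shows that the right hand side is contained in $S_L\DF$. The sum is well defined and direct, since $\DL$ contains the $\de_v$, $v\in W_L^\circ$, and lies in their $Q$-span.

The sum contains $S_L$ and is stable under right multiplication by $S$ and by the $\de_w$. It is also stable under right multiplication by each $X_\al$. Indeed, $\de_vX_\al=X_\be\de_v$ with $\be=v(\al)$. If $\be\in L$ then $X_\be\in\DL$, and otherwise $X_\be\in S_L+S_L\de_{s_\be}$.
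\end{proof}

The next statement is known in the finite case \cite[Proposition~7.7]{CZZ1} and under the hypotheses of \cite{CZZ}. We need it independently of the structure theorem, and we prove it by the residue argument of \cite{GKV}.

\begin{prop}\label{prop:basis}
The $X_{I_w}$, $w\in W$, form a basis of the left $S$-module $\DF$.
\end{prop}

\begin{proof}
Suppose first that $F$ is the universal law over the Lazard ring and that $\cl=\cl_r$. Then $S$ is a domain, and the $x_\al$, $\al\in\Phi_+$, are pairwise non-associate prime elements. Hence $\bigcap_\al S_{\Z\al}=S$.

Let $z=\sum q_w\de_w\in\DF$, and let $w$ have maximal length in the support of $z$. For $\al\in\Phi_+$ and $L=\Z\al$ we have $\DL=S_L+S_LX_\al$. By Lemma~\ref{lem:loc},
\[
q_w+q_{s_\al w}\de_{s_\al}\in S_L+S_LX_\al .
\]
So $x_\al q_w\in S_L$. If $\al\notin N(w)$, then $q_{s_\al w}=0$, and so $q_w\in S_L$. Therefore $c_wq_w\in\bigcap_\al S_{\Z\al}=S$. Subtracting $(-1)^{\ell(w)}c_wq_wX_{I_w}$ from $z$ and repeating, we see by \eqref{eq:tri} that the $X_{I_w}$ span $\DF$.

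In general, there is a $W$-equivariant homomorphism from this universal formal group algebra to $S$ with $x_\al\mapsto x_\al$. It extends to the twisted group algebras. Hence every $X_I$ is an $S$-linear combination of the $X_{I_w}$.
\end{proof}

\section{Primes in general position and divisibility by roots}\label{sec:genpos}

In this section we reduce the structure theorem to a condition at certain prime ideals of $S$, and we develop the tools to check it. This replaces \cite[Proposition~3.3]{CZZ}. The ring $R$ is arbitrary.

For a prime ideal $\frakp\subset S$ let $t\colon S\to k$ be the map to its residue field. We say that $\frakp$ is \emph{in general position} if the maps $t\circ\Delta_{I_w}$, $w\in W$, are linearly independent over $k$. Equivalently, the map
\[
\rho\colon k\otimes_S\DF\to\Hom_R(S,k),\qquad \rho(a\otimes z)(u)=a\,t(z\cdot u),
\]
is injective.

Recall that a prime is \emph{weakly associated} to a module if it is minimal over the annihilator of a nonzero element $b$. A finitely generated ideal $J$ contained in such a prime $\frakp$ kills a nonzero element of the module, because $J^lsb=0$ for some $l$ and some $s\notin\frakp$. In particular $\frakp$ consists of zero divisors on the module.

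\begin{prop}\label{prop:crit}
The following are equivalent.
\begin{itemize}
\item[(a)] $\DF=\tDF$.
\item[(b)] If $\al\in\Phi$ and $z=\sum p_wX_{I_w}\in\DF$ satisfies $z\cdot S\subseteq x_\al S$, then $x_\al\mid p_w$ for all $w$.
\item[(c)] For each $\al\in\Phi$, every prime weakly associated to $S/x_\al S$ is in general position.
\end{itemize}
If they hold, no nonzero element of $Q_W$ annihilates $S$.
\end{prop}

\begin{proof}
For (a)$\Rightarrow$(b), consider $x_\al^{-1}z$. Conversely, if $z\in\tDF$, then $x_{\be_1}\cdots x_{\be_l}z\in\DF$ for some roots $\be_j$, and (b) removes these factors one at a time.

(c)$\Rightarrow$(b). Let $E$ be the finite set of $w$ with $p_w\neq0$. Suppose that $x_\al\nmid p_{w_1}$, and let $\frakp$ be minimal over the annihilator of $p_{w_1}$ in $S/x_\al S$. By (c) there are $u_v\in S$, $v\in E$, with $d=\det(\Delta_{I_w}(u_v))_{w,v\in E}\notin\frakp$. Cramer's rule gives $dp_{w_1}\in x_\al S$. So $d\in\frakp$, a contradiction.

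(b)$\Rightarrow$(c). Suppose that $\frakp$ is weakly associated to $S/x_\al S$ and that the $t\circ\Delta_{I_w}$ are dependent for $w$ in $E=\{w\mid\ell(w)\le l\}$. Let $u=u(y_1,\dots,y_r)\in S$. Apply Weierstrass division in $S\lbr Y_1,\dots,Y_r\rbr$ to $u(Y_1,\dots,Y_r)$ and the distinguished polynomials $\prod_{w\in E}(Y_j-w(y_j))$. We obtain $q_a\in S$, indexed by the monomials $y^a$ with all $a_j<|E|$, such that $w(u)=\sum_aq_aw(y^a)$ for all $w\in E$. By \eqref{eq:tri},
\[
\Delta_{I_w}(u)=\sum_aq_a\Delta_{I_w}(y^a)\qquad(w\in E).
\]
The $|E|\times|E|$ minors of the finite matrix $(\Delta_{I_w}(y^a))$ lie in $\frakp$. So the ideal they generate has a nonzero annihilator in $S/x_\al S$. By McCoy's theorem on homogeneous linear systems \cite{Mc}, there are $p_w\in S$, not all divisible by $x_\al$, with $\sum_wp_w\Delta_{I_w}(y^a)\in x_\al S$ for all $a$. Then $z=\sum p_wX_{I_w}$ violates (b).

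Finally, if $z\cdot S=0$, then $x_\al^{-l}z\in\tDF=\DF$ for all $l$. Thus the coordinates of $z$ lie in $\bigcap_lx_\al^lS=0$.
\end{proof}

To a prime $\frakp$ we attach the subgroup $L_\frakp=\{\la\in\cl\mid x_\la\in\frakp\}$. We call $\Phi_L$ \emph{elementary} if it is a root system of type $A_1\times\dots\times A_1$ or $A_2$, with a base $\be_1,\dots,\be_l$, and $\cl$ contains vectors $\varpi_j$ such that $\pair{\varpi_j,\be_i^\vee}$ is $1$ for $i=j$ and $0$ otherwise.

\begin{lem}\label{lem:good}
Let $\frakp$ be a prime containing $x_\al$, and let $L\supseteq L_\frakp$ be a subgroup with $W_L=W_L^\circ$. Suppose that either
\begin{itemize}
\item[(a)] $\Phi_L=\{\pm\al\}$ and $\pair{\la,\al^\vee}\notin\frakp$ for some $\la\in\cl$, or
\item[(b)] $\Phi_L$ is elementary.
\end{itemize}
Then $\frakp$ is in general position.
\end{lem}

\begin{proof}
Since $L\supseteq L_\frakp$, the map $t$ extends to $S_L$. By Lemma~\ref{lem:loc},
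\begin{equation}\label{eq:dec}
k\otimes_S\DF=\bigoplus_{v\in W_L^\circ\backslash W}M\de_v,\qquad M=k\otimes_{S_L}\DL .
\end{equation}
Apply Proposition~\ref{prop:basis} to the root datum given by $\cl$ and a base of $\Phi_L$. It shows that $M$ has a basis $X'_w$, $w\in W_L^\circ$, consisting of products of Demazure elements along reduced words of $W_L^\circ$.

We first show that $\rho$ is injective on $M$. In case (a), evaluate $1$ and $X_\al$ at $1$ and $x_\la$, and use \eqref{eq:Dx}. In case (b) we follow Demazure \cite{De}. Let $\partial_w$, $w\in W_L^\circ$, be the classical operators of $\Phi_L$, and let $w_0$ be the longest element of $W_L^\circ$. Put $f=\varpi_1\cdots\varpi_l$ in type $A_1\times\dots\times A_1$, and $f=\varpi_1^2\varpi_2$ in type $A_2$. Then $\partial_{w_0}f=1$. Let $u_v\in\IF^{\ell(v)}$ lift $\partial_{v^{-1}w_0}f$, with lengths taken in $W_L^\circ$. Modulo $\IF$, the element $X'_w\cdot u_v$ is $1$ if $w=v$, and it is $0$ if $w\ne v$ and $\ell(w)\le\ell(v)$. So $\det(X'_w\cdot u_v)$ lies in $1+\IF$ and is a unit.

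Now consider the right action of $S$ on \eqref{eq:dec}. By \eqref{eq:tri}, it is triangular on $M\de_v$, with diagonal characters $t\circ wv$, $w\in W_L^\circ$. If $t\circ w_1=t\circ w_2$, then $w_1(\la)-w_2(\la)\in L_\frakp$ for all $\la$ by \eqref{eq:units}, so $w_2w_1^{-1}\in W_L=W_L^\circ$. Thus distinct summands have no character in common.

The kernel of $\rho$ is a right $\DF$-submodule. If it is nonzero, it contains a common eigenvector of $S$, which must lie in a single summand $M\de_v$. Multiplying this vector by $\de_v^{-1}$ gives a nonzero element of $M\cap\ker\rho$, a contradiction.
\end{proof}

The next lemma bounds $L_\frakp$ for the primes that matter.

\begin{lem}\label{lem:Lp}
Let $\frakp$ be weakly associated to $S/x_\al S$, and put $\om=\om_\al$. Let $p\ge0$ be the residue characteristic of a maximal ideal $\mathfrak m\supseteq\frakp$.
\begin{enumerate}
\item $L_\frakp\subseteq p\cl+\Z\om$.
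\item If $[m](y)$ is regular in $B_\al\lbr y\rbr$ for all $m\ge1$, then $L_\frakp\subseteq\Z\om$.
\item If $p=2$ and $[2](y)$ is regular in $B_\al\lbr y\rbr$, then $L_\frakp\cap(2\cl+\Z\al)\subseteq4\cl+\Z\om$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\nmid m$, then $m+x_\la S$ is disjoint from $\mathfrak m$. By \eqref{eq:units} this gives
\begin{equation}\label{eq:sat}
m\la\in L_\frakp\ \Longrightarrow\ \la\in L_\frakp\qquad(p\nmid m).
\end{equation}
In particular $2\om\in L_\frakp$, and $\om\in L_\frakp$ unless $p=2$. Let $\la\in L_\frakp\setminus\Z\om$. Write $\la=m\mu+j\om$ with $m\ge1$ and $\mu$ transversal to $\al$.

(1) If $p\nmid m$, then $m\om\equiv\om$ modulo $L_\frakp$. So $m(\mu+j\om)\in L_\frakp$, and $\mu+j\om\in L_\frakp$ by \eqref{eq:sat}. This vector is transversal, so $\frakp$ contains an element that is regular modulo $x_\al$. This is impossible.

(2) We have $x_{2m\mu}\in\frakp$, and this element is regular modulo $x_\al$. So no such $\la$ exists.

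(3) If $\la\in2\cl+\Z\al$, then $j\om\in\Z\al$, so $m\mu\in L_\frakp$. By (1), $m$ is even. If $4\nmid m$, then \eqref{eq:sat} gives $x_{2\mu}\in\frakp$, and this element is regular modulo $x_\al$. Hence $4\mid m$.
\end{proof}

It remains to compute $\Phi_L$ and $W_L$ for the subgroups that have appeared. We use Minkowski's lemma: an integral matrix of finite order which is congruent to the identity modulo an integer $q\ge3$ is the identity.

\begin{lem}\label{lem:weyl}
Let $\al\in\Phi$ and $\om=\om_\al$. In {\rm(2)--(4)} assume that $W$ is finite.
\begin{enumerate}
\item If $\Z\al\subseteq L\subseteq\Z\om$, then $\Phi_L=\{\pm\al\}$ and $W_L=\{e,s_\al\}$.
\item Let $L=q\cl+\Z\om$, where $q$ is $4$ or an odd prime. Then $W_L=W_L^\circ$. Either $\Phi_L=\{\pm\al\}$, or $q=3$ and $\Phi_L$ is elementary of type $A_2$.
\item If $\al=2\om$ and $L=2\cl+\Z\om$, then $W_L=W_{2\cl}$, and $\Phi_L=\Phi_{2\cl}$ is elementary.
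\item If $\cl$ is a Demazure lattice, $W_{2\cl}=\{e\}$ and $L=2\cl+\Z\al$, then $\Phi_L$ is elementary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $\al=\al_i$ simple. Let $w\in W_L$. Then $w(\al)\in\Phi_L=\{\pm\al\}$, and after multiplying by $s_\al$ we may assume that $w(\al)=\al$. For $j\ne i$ the root $w(\al_j)\in\al_j+\Q\al_i$ is positive. So $w$ sends every simple root to a positive root, and $w=e$.

(2) Let $\be\in\Phi_L\setminus\{\pm\al\}$, say $\be\equiv c\om$ modulo $q\cl$. Then $c\pair{\om,\be^\vee}\equiv2$ modulo $q$, so $\pair{\al,\be^\vee}\neq0$. Moreover,
\[
\pair{\al,\be^\vee}\pair{\be,\al^\vee}\equiv c\pair{\al,\be^\vee}\pair{\om,\al^\vee}=2c\pair{\om,\be^\vee}\equiv4\pmod q .
\]
By \eqref{eq:cartan}, $q=3$ and the product equals $1$. As $3\nmid c$, we have $L=3\cl+\Z\om_\be$. So the same conclusion holds for any two non-proportional roots of $\Phi_L$. The Dynkin diagram of $\Phi_L$ is therefore a complete graph with simple edges, so it is $A_2$. For a base $\be_1,\be_2$, write $\be_2\equiv c'\be_1$ modulo $3\cl$. Pairing with $\be_1^\vee$ gives $c'\equiv1$. Hence the fundamental weights $(2\be_1+\be_2)/3$ and $(\be_1+2\be_2)/3$ lie in $\cl$.

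In both cases $W_L^\circ$ is transitive on $\Phi_L$. So it suffices to show that an element $w\in W_L$ with $w(\al)=\al$ is trivial. By Minkowski's lemma it acts trivially on $\cl/\Z\om$, and (1) gives $w=e$.

(3) Suppose that a root $\be$ is congruent to $\om$ modulo $2\cl$. Then $\pair{\be,\al^\vee}$ is odd, while $\pair{\al,\be^\vee}=2\pair{\om,\be^\vee}$ is divisible by $4$. This contradicts \eqref{eq:cartan}, so $\Phi_L=\Phi_{2\cl}$. The Cartan integers between roots of $\Phi_{2\cl}$ are even, so non-proportional ones are orthogonal. Thus $\Phi_L$ is elementary, with $\varpi_j=\be_j/2$.

Let $w\in W_L$. The vector $w(\om)\in L$ is primitive, hence congruent to $\om$ modulo $2\cl$. So the root $w(\al)\in\Phi_L$ is not orthogonal to $\al$, and $w(\al)=\pm\al$. Thus $w$ preserves both summands of $\cl=\Z\om\oplus\ker\al^\vee$. Since $L\cap\ker\al^\vee\subseteq2\cl$, we get $w\in W_{2\cl}$.

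(4) All roots of $\Phi_L$ are congruent to $\al$ modulo $2\cl$. So their Cartan integers are even, and $\Phi_L=\{\pm\be_1,\dots,\pm\be_l\}$ with the $\be_j$ orthogonal. For a nonempty set $J$ of indices, $\prod_{j\in J}s_{\be_j}$ acts on $\cl/2\cl$ by $\la\mapsto\la+\pair{\la,\sum_{j\in J}\be_j^\vee}\al$, and this action is nontrivial. Hence the $\be_j^\vee$ are independent modulo $2$. We can therefore find vectors $\varpi_j$ with the required pairings modulo $2$. Adding multiples of the $\be_i$ makes the pairings exact.
\end{proof}

\section{The structure theorem}\label{sec:main}

We now prove the main result. It contains \cite[Theorem~4.1]{CZZ}, since its conditions hold for a Demazure lattice over a domain of characteristic $0$. Recall that $B=R$ for a Demazure lattice, and $B=R\lbr x\rbr/([2](x))$ otherwise.

\begin{theo}\label{thm:main}
Let $F$ be a formal group law over a commutative ring $R$, and let $\cl$ be a root datum for which all $x_\al$ are regular. Consider the following conditions.
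\begin{itemize}
\item[(i)] If some simple coroot lies in $2\cl^\vee$, then $2$ is regular in $R$.
\item[(ii)] If $W$ is infinite, then $[m](y)$ is regular in $B\lbr y\rbr$ for all $m\ge1$.
\item[(iii)] If $W$ is finite and the datum is exceptional, then $[2](y)$ is regular in $B\lbr y\rbr$.
\end{itemize}
If they hold, then
\[
\DF=\{z\in Q_W\mid z\cdot S\subseteq S\}.
\]
Conversely, this equality always implies {\rm(i)}. It implies {\rm(ii)} and {\rm(iii)} if $R$ is noetherian, or if $R$ is reduced and $\cl$ is a Demazure lattice.
\end{theo}

\begin{proof}[Proof of sufficiency]
Let $\frakp$ be weakly associated to $S/x_\al S$, and let $\om$ and $p$ be as in Lemma~\ref{lem:Lp}. By Proposition~\ref{prop:crit} it is enough to find a subgroup $L$ as in Lemma~\ref{lem:good}.

The condition on $\al^\vee$ in Lemma~\ref{lem:good}(a) always holds. This is clear if $\al^\vee$ is primitive. Otherwise $\pair{\cl,\al^\vee}=2\Z$ and $\al$ is primitive. Then $2$ is regular on $S/x_\al S$ by (i) and \eqref{eq:quot}, so $2\notin\frakp$.

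If $W$ is infinite or $p=0$, then $L_\frakp\subseteq\Z\om$ by Lemma~\ref{lem:Lp}. We take $L=L_\frakp$ and use Lemma~\ref{lem:weyl}(1). If $W$ is finite and $p$ is odd, we take $L=p\cl+\Z\om$ and use Lemma~\ref{lem:weyl}(2). It remains to treat finite $W$ and $p=2$, where $L_\frakp\subseteq2\cl+\Z\om$.

Suppose that $[2](y)$ is regular in $B_\al\lbr y\rbr$, and take $L=L_\frakp$. We have $\Phi_L\subseteq2\cl+\Z\al$ and $W_L\subseteq W_{2\cl+\Z\al}$. This is obvious if $\al=\om$, and follows from Lemma~\ref{lem:weyl}(3) if $\al=2\om$. By Lemma~\ref{lem:Lp}(3) we obtain $\Phi_L\subseteq4\cl+\Z\om$ and $W_L\subseteq W_{4\cl+\Z\om}$. Lemma~\ref{lem:weyl}(2) now gives $\Phi_L=\{\pm\al\}$ and $W_L=\{e,s_\al\}$, as required.

Suppose that $[2](y)$ is a zero divisor in $B_\al\lbr y\rbr$, and take $L=2\cl+\Z\om$. By (iii) the datum is not exceptional. If $\al=2\om$, then by Lemma~\ref{lem:weyl}(3) the system $\Phi_L$ is elementary and $W_L=W_{2\cl}=W_{2\cl}^\circ=W_L^\circ$. If $\al=\om$, then $B_\al=R$, so the regularity of all $x_\be$ forces $\cl$ to be a Demazure lattice. Hence $W_{2\cl}=\{e\}$ and $W_L=W_L^\circ$ by Definition~\ref{def:exc}, and $\Phi_L$ is elementary by Lemma~\ref{lem:weyl}(4).
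\end{proof}

\begin{proof}[Proof of necessity]
Assume that $\DF=\tDF$.

Let $\al^\vee\in2\cl^\vee$. By \eqref{eq:JL} we have $u-s_\al(u)\in x_{2\al}S$ for all $u\in S$, so $\Delta_\al(S)\subseteq2S+x_\al S$. If $b\in R$ and $2b=0$, then $bX_\al\cdot S\subseteq x_\al S$. Taking $\al$ simple, Proposition~\ref{prop:crit}(b) gives $x_\al\mid b$, that is, $b=0$. This proves (i).

Now suppose that (ii) or (iii) fails. Then $[m](y)$ is a zero divisor in $B\lbr y\rbr$, with $m=2$ if $W$ is finite. Under either hypothesis on $R$ there is an element
\[
b\in B,\quad b\ne0,\quad\text{with}\quad b\cdot[m](y)=0 .
\]
Indeed, if $B$ is noetherian, a zero divisor of $B\lbr y\rbr$ has all its coefficients in one associated prime of $B$ \cite{Fi}. In this case we choose $b$ to have that prime as its annihilator. If $B=R$ is reduced and $g(y)[m](y)=0$ with $g\neq0$, then any nonzero coefficient $b$ of $g$ will do, as one sees modulo each prime of $R$. We distinguish three cases.

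\emph{Case 1: $\cl$ is a Demazure lattice and $W_{m\cl}\ne\{e\}$.} This covers Demazure lattices with infinite $W$, since $W_{m\cl}$ has finite index in $W$. We have $bJ_{m\cl}=0$. For $e\ne w\in W_{m\cl}$, the nonzero element $b(1-\de_w)$ annihilates $S$ by \eqref{eq:JL}. This contradicts Proposition~\ref{prop:crit}.

\emph{Case 2: $W$ is infinite and $\cl$ is not a Demazure lattice.} Then $R$ is noetherian. Choose a root $\al\in2\cl$. By \eqref{eq:quot}, the annihilator $\frakp$ of $b\in S/x_\al S$ is prime. Over the domain $\bar R=R/(R\cap\frakp)$ we have $[m](y)=0$. A composite of nonzero power series without constant terms over a domain is nonzero. So $\bar R$ has characteristic $p>0$, and $[p](y)=0$ over $\bar R$.

The map $t\colon S\to k$ factors through $\bar S=S/(R\cap\frakp)S=\bar R\lbr\cl\rbr_F$. The $R$-linear operators $\Delta_i$ descend to $\bar S$, and $W$ acts on $\bar S$ through the finite group $G=W/W_{p\cl}$. For $u\in\bar S^G$ the Leibniz rule gives $\Delta_i(u^p)=pu^{p-1}\Delta_i(u)=0$. Hence the $\Delta_i$ are linear over the closed $\bar R$-subalgebra $T\subseteq\bar S$ generated by these $p$-th powers.

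Each $y_j$ is a root of the monic polynomial $\prod_{g\in G}(Y-g(y_j))^p$, whose other coefficients lie in $T$ and in the augmentation ideal. By successive approximation, $\bar S$ is generated as a $T$-module by finitely many monomials. Each $t\circ\Delta_{I_w}$ is determined by its values on these monomials, and the same holds for their $k$-linear combinations. Since $W$ is infinite, $\frakp$ is not in general position. This contradicts Proposition~\ref{prop:crit}.

\emph{Case 3: $W$ is finite and we are not in Case 1.} The datum is exceptional. So there is a root $\al$ with $B_\al=B$ such that $W_L\ne W_L^\circ$ for $L=2\cl+\Z\al$. Lift $b\in B_\al\subseteq S/x_\al S$ to $S$. Then $b\notin x_\al S$ and $bJ_L\subseteq x_\al S$. For $w\in W_L\setminus W_L^\circ$, \eqref{eq:JL} gives
\[
x_\al^{-1}b(1-\de_w)\in\tDF=\DF .
\]
By Lemma~\ref{lem:loc}, the component $x_\al^{-1}b$ lies in $\DL$. Applying it to $1$, we see that it lies in $S_L$. So $bx_{\be_1}\cdots x_{\be_l}\in x_\al S$ for some $\be_j\in\Phi\setminus L$.

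No $\be_j$ lies in $2\cl+\Z\om_\al$; if $\al=2\om_\al$ this follows from Lemma~\ref{lem:weyl}(3). Hence $\be_j$ is congruent modulo $2\cl$ to a vector $\mu_j$ transversal to $\al$. As $x_{\be_j}-x_{\mu_j}\in J_L$, we get $bx_{\mu_1}\cdots x_{\mu_l}\in x_\al S$. The $x_{\mu_j}$ are regular modulo $x_\al$, so $b\in x_\al S$. This is a contradiction.
\end{proof}

For Demazure lattices over a domain the theorem takes the following form.

\begin{cor}
Let $R$ be a domain and $\cl$ a Demazure lattice. Then $\DF\ne\tDF$ exactly in the following cases:
\begin{enumerate}
\item $\operatorname{char}R=2$ and some simple coroot lies in $2\cl^\vee$;
\item $\operatorname{char}R=p>0$, $[p](y)=0$, and $W$ is infinite;
\item $\operatorname{char}R=2$, $[2](y)=0$, and $W$ is finite with exceptional datum.
\end{enumerate}
\end{cor}

\begin{proof}
Over a domain, $[m](y)=0$ if and only if the characteristic is a prime $p$ dividing $m$ and $[p](y)=0$.
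\end{proof}

In the finite case the hypothesis on the torsion index disappears.

\begin{cor}
Let $W$ be finite and $R$ arbitrary. Then $\DF=\tDF$ if $2$ is invertible in $R$, or if $2$ is regular in $R$ and $\cl$ is a Demazure lattice.
\end{cor}

\begin{proof}
In both cases $B=R$, and the lowest coefficient of $[2](y)$ is regular.
\end{proof}

\begin{cor}\label{cor:all}
Suppose that $R$ is torsion free as an abelian group and that $[2](x)$ is regular in $(R/2R)\lbr x\rbr$. Then $\DF=\tDF$ for every root datum.
\end{cor}

\begin{proof}
It suffices to show that $R\lbr x\rbr/([2](x))$ is torsion free, because $[m](y)=my+\cdots$. Let $pg=[2](x)h$ with $p$ prime. The series $[2](x)$ is regular modulo $p$: by hypothesis if $p=2$, and because its lowest coefficient is a unit if $p$ is odd. So $h=ph'$ and $g=[2](x)h'$.
\end{proof}

\begin{example}
Corollary~\ref{cor:all} applies to the universal law over the Lazard ring, and to $x+y-\be xy$ over $\Z[\be]$ or $\Z[\be^{\pm1}]$.

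For the law of a Morava $K$-theory over $\mathbb F_p[v^{\pm1}]$, the lowest nonzero coefficient of each $[m](y)$ is a unit. So the structure theorem holds for every root datum, except when $p=2$ and a simple coroot is divisible by $2$.

For the additive law over $\Z$ and a lattice which is not a Demazure lattice, we have $B=\Z\lbr x\rbr/(2x)$. So the structure theorem fails whenever $W$ is infinite. This happens for the standard weight lattice of $A_1^{(1)}$, where $\al_1=2\Lambda_1-2\Lambda_0$.
\end{example}

The next result shows that over an arbitrary ring, (ii) cannot be weakened as a condition on $(R,F)$, for either value of $B$.

\begin{prop}\label{prop:affine}
Let $\cl_r$ be the root lattice of an indecomposable matrix of affine type. Let $\cl$ be $\cl_r$, or its product $\Z\om\oplus\cl_r$ with the datum $A_1^{sc}$. Over any commutative ring, $\DF=\tDF$ if and only if {\rm(i)} and {\rm(ii)} hold.
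\end{prop}

\begin{proof}
Only the necessity of (ii) needs proof. Let $\eta\in\cl_r$ be the primitive positive imaginary root. The affine Weyl group fixes $\eta$ and acts on $\cl_r/\Z\eta$ through a finite group \cite[Ch.~6]{Ka}. So it contains $\tau\ne e$ with $(\tau-1)\cl\subseteq\Z\eta$. Since $\tau^m-1=m(\tau-1)$, the element $w=\tau^m$ is nontrivial and lies in $W_{\Z m\eta}$.

Suppose that $g(y)[m](y)=0$ with $0\neq g\in B\lbr y\rbr$. If $\cl=\cl_r$, then $g(x_\eta)(1-\de_w)$ annihilates $S$, so $\DF\ne\tDF$ by Proposition~\ref{prop:crit}. Otherwise put $\al=2\om$, and lift $g(x_\eta)\in S/x_\al S$ to $b\in S$. Then $x_\al^{-1}b(1-\de_w)\in\tDF$. By \eqref{eq:tri}, its coordinate at $X_{I_w}$ is $\pm bc_w/x_\al$. This is not in $S$, because the roots in $N(w)$ are transversal to $\al$.
\end{proof}

\begin{rem}\label{rem:nonnoeth}
The hypotheses on $R$ in the converse part of Theorem~\ref{thm:main} cannot simply be dropped. Let $R=\Z\oplus\Q/\Z$ be the square-zero extension, and let $F=x+y-xy$. Then $[2](y)=y(2-y)$ is killed by $\sum_{j\ge0}2^{-j-1}y^j\in(\Q/\Z)\lbr y\rbr$. The datum $G_2$ is exceptional by Proposition~\ref{prop:list} below, so (iii) fails for it.

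However, this datum is simply connected. By \cite[Theorem~4.4]{KK90}, the vectors $(\Delta_{I_w}(u))_{w\in W}$, $u\in\Z[\cl]$, generate the free $\Z[\cl]$-module of rank $|W|$. Here $\Z[\cl]$ maps to $S$ by $e^{-\la}\mapsto1-x_\la$. So every prime of $S$ is in general position, and $\DF=\tDF$.
\end{rem}

\section{Exceptional root data}\label{sec:exc}

In this section we make condition (iii) explicit for the character lattices of almost simple groups.

\begin{prop}\label{prop:list}
An irreducible semisimple root datum of finite type is exceptional unless it is one of the following, and these are not exceptional:
\begin{enumerate}
\item $C_n^{sc}$ with $n\ge1$;
\item any datum of type $A_n$ with $n\ge2$, other than that of $\mathrm{SO}_6$;
\item $D_n^{sc}$ or $D_n^{ad}$ with $n$ odd;
\item either datum of type $E_6$.
\end{enumerate}
\end{prop}

\begin{proof}
For $C_n^{sc}$ we have $\cl=\Z^n$. The group $W_{2\cl}$ consists of the sign changes, and it is generated by the reflections in the roots $2e_i$. So this datum is not exceptional.

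All other data are Demazure lattices \cite[Lemma~2.1]{CZZ1}, so they are exceptional as soon as $W_{2\cl}\ne\{e\}$. This is the case if $-1\in W$. It is also the case for $\mathrm{SO}_{2n}$, where $\cl=\Z^n$ and the even sign changes lie in $W_{2\cl}$. What is left is (2)--(4). There all roots are conjugate, so we fix one root $\al$ and put $L=2\cl+\Z\al$. We must show that $W_L=W_L^\circ$ and that this group acts faithfully on $\cl/2\cl$. Note that $s_\al$ acts nontrivially, since some root pairs to $1$ with $\al^\vee$. Let $w\in W_L$.

\emph{Type $A_n$, $n\ne1,3$.} Take $\al=e_1-e_2$. Modulo twice the weight lattice $\Z^{n+1}/\Z(1,\dots,1)$, the positive roots are nonzero and distinct. So $\Phi_L=\{\pm\al\}$. After multiplying by $s_\al$ we may assume that the permutation $w$ fixes $1$ and $2$. For $j\ge3$, the relation $(w-1)(e_j-e_1)=e_{w(j)}-e_j\in L$ then forces $w(j)=j$. Hence $W_L=\{e,s_\al\}$.

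\emph{Type $D_n$, $n\ge3$ odd} (this includes $A_3$). Take $\al=e_1-e_2$, and let $\sigma$ be the permutation underlying $w$.

In the simply connected case $\cl=\Z^n+\Z h$ with $h=\frac12(1,\dots,1)$. The vectors of $L$ with even coordinate sum form $2\Z^n+\Z\al$. Considering the vectors $(w-1)e_j$, we get $\sigma\in\{e,(12)\}$. If $\sigma=e$, the vector $(w-1)h$ shows that $w$ changes either no sign or exactly the first two. So $W_L$ is generated by the reflections in $e_1\pm e_2\in L$. Each of its nontrivial elements moves $e_1$ or $h$ modulo $2\cl$.

In the adjoint case $\cl$ consists of the vectors of $\Z^n$ with even sum. Working modulo $2\Z^n$, we see that $\sigma$ preserves $\{1,2\}$. After multiplying by $s_\al$ we may assume that it fixes $1$ and $2$, and then the vectors $(w-1)(e_j-e_1)$ show that $\sigma=e$. If $w$ changed the sign of $e_i$ but not of $e_j$, we would have $(w-1)(e_i+e_j)=-2e_i\notin L$. Since $n$ is odd, $w=e$. Hence $W_L=\{e,s_\al\}$.

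\emph{Type $E_6$.} For both lattices $\cl/2\cl=\cl_r/2\cl_r$, and this space carries a nondegenerate invariant alternating form. The element $w$ acts on it as an isometry $\la\mapsto\la+f(\la)\al$, which forces $f=0$ or $f=\al^\vee$. So $W_L=\{e,s_\al\}W_{2\cl}$. Distinct positive roots are distinct modulo $2\cl_r$. Thus an element of $W_{2\cl}$ fixes each root up to sign, and so equals $\pm1$. Finally, $-1\notin W$.
\end{proof}

\section{The formal affine Hecke algebra}\label{sec:hecke}

We conclude by extending the structure theorem for Hecke algebras, proved in \cite{ZZ} in the finite case and in \cite[Theorem~6.4]{CZZ} over domains of characteristic~$0$.

Consider the root datum $\cl'=\Z\ga\oplus\cl$, where all coroots vanish on $\ga$. Denote its associated rings by $S'$, $Q'$, $Q'_W$, $\DF'$ and $\tDF'$. Conditions (i)--(iii) are the same for $\cl'$ as for $\cl$. The formal affine Hecke algebra $\HF$ is the subring of $Q_W'$ generated by $S'$ and the elements
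\[
T_i=x_\ga X_i+\de_{s_i}=\frac{x_\ga}{x_{\al_i}}+\frac{x_{\al_i}-x_\ga}{x_{\al_i}}\de_{s_i}.
\]
We write $T_I$ for their product along a sequence $I$.

\begin{theo}
Over any commutative ring, $\HF$ is a free left $S'$-module with basis $\{T_{I_w}\}_{w\in W}$. The equality
\begin{equation}\label{eq:hecke}
\HF=\Big\{z\in\sum_{w\in W}Q'T_{I_w}\ \Big|\ z\cdot S'\subseteq S'\Big\}
\end{equation}
holds if and only if $\DF'=\tDF'$. In particular it follows from {\rm(i)--(iii)}. It is equivalent to them if $R$ is noetherian, or if $R$ is reduced and $\cl$ is a Demazure lattice.
\end{theo}

\begin{proof}
Put $d_w=\prod_{\be\in N(w)}(x_\be-x_\ga)$. Each factor is a unit times $x_{\be-\ga}$, and $\be-\ga$ is transversal to every root. So any product $d$ of the $d_w$ is regular, and regular modulo every $x_\al$. Removing denominators one at a time, we obtain
\begin{equation}\label{eq:d}
q\in Q',\ dq\in S'\ \Longrightarrow\ q\in S'.
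\end{equation}

Let $M=\bigoplus_wQ'd_w\de_w$. We have $N(ws_i)=N(w)\cup\{w(\al_i)\}$ if $ws_i>w$, and $N(ws_i)\subset N(w)$ otherwise. Hence $M$ is stable under right multiplication by $S'$ and by the $T_i$, so $\HF\subseteq M$. Moreover,
\[
T_{I_w}\in c_w^{-1}d_w\de_w+\sum_{v<w}Q'd_v\de_v,
\]
so the $T_{I_w}$ form a $Q'$-basis of $M$.

Let $z=\sum q_wT_{I_w}\in M\cap\DF'$, and let $w$ be of maximal length with $q_w\ne0$. By \eqref{eq:tri}, the coordinate of $z$ at $X_{I_w}$ is $\pm d_wq_w$. It lies in $S'$ by Proposition~\ref{prop:basis}, so $q_w\in S'$ by \eqref{eq:d}. Subtracting $q_wT_{I_w}$ and repeating, we get
\[
M\cap\DF'\subseteq\bigoplus_wS'T_{I_w}\subseteq\HF\subseteq M\cap\DF'.
\]
This proves the first assertion. It also shows that \eqref{eq:hecke} is the equality $M\cap\DF'=M\cap\tDF'$, which holds if $\DF'=\tDF'$.

Conversely, assume this equality and let $z\in\tDF'$. For a suitable product $d$ of the $d_w$ we have $dz\in M\cap\tDF'$, and hence $dz\in\DF'$. By \eqref{eq:d}, the coordinates of $z$ in the basis $X_{I_w}$ lie in $S'$. So $z\in\DF'$. The last assertions follow from Theorem~\ref{thm:main}.
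\end{proof}

\end{document}
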